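\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\bigskip}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Sym{{\rm Sym}}
\def\Rel{{\rm Rel}}
\def\Syz{{\rm Syz}}
\def\Sq{{\sf Sq}}
\def\Lin{{\sf Lin}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}
\baselineskip=16pt

\title[General points with Cohen-Macaulay conormal module]
{\Large\bf General points with Cohen-Macaulay conormal module:\\ a proof of the Mantero-Xie conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 13H10; Secondary 13D02, 14N05.}

\begin{abstract}
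Mantero and Xie conjectured that, for every $c\geq 5$, the ideal $I$ of $1+c+\lceil c(c-1)/6\rceil$ general points in $\PP^c$ has a Cohen-Macaulay conormal module although it is not Gorenstein. We prove this conjecture over the complex numbers, without computer calculations. As a consequence, we find the least multiplicity compatible with a Cohen-Macaulay conormal module in every embedding codimension $c\geq 5$. We also determine, up to $O(c)$ values, all the numbers $N$ such that $N$ general points in $\PP^c$ satisfy $I^2=I^{(2)}$. Apart from $N\leq 2$, they run from the conjectured number, which is about $c^2/6$, to $\frac{3-\sqrt3}{6}c^2+O(c)$.
\end{abstract}

\maketitle

Good homological behavior of the conormal module $I/I^2$ tends to force strong conditions on the ideal $I$. For ideals of finite projective dimension, Vasconcelos \cite{Va1} showed that $I/I^2$ is free over $R/I$ only for complete intersections. Briggs \cite{Br} reached the same conclusion when $I/I^2$ merely has finite projective dimension over $R/I$. A parallel conjecture of Vasconcelos \cite[Conjecture~B]{Va2}, stated for syzygetic ideals of height three, relates the Cohen-Macaulayness of $I/I^2$ to the Gorenstein property. It led to the following question. {\em Suppose that $I$ is a Cohen-Macaulay ideal of a regular ring $R$ and is generically a complete intersection. If $I/I^2$, or equivalently $R/I^2$, is Cohen-Macaulay, must $R/I$ be Gorenstein?}

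Positive answers have been obtained, among others, for
\begin{itemize}
\item perfect primes of height two, by Herzog \cite{He};
\item licci ideals, by Huneke and Ulrich \cite{HU};
\item squarefree monomial ideals whose square is Cohen-Macaulay over every field, by Rinaldo, Terai and Yoshida \cite{RTY};
\item stretched algebras and algebras of multiplicity at most the embedding codimension plus four, by Mantero and Xie \cite{MX}.
\end{itemize}

The paper \cite{MX} also contains a counterexample, the ideal of ten general points in $\PP^5$, which Migliore found by computer. Mantero and Xie conjectured that it is the first member of an infinite series \cite[Conjecture~6.2]{MX}. Namely, for each $c\geq5$, a counterexample should be given by
$$N_c:=1+c+\left\lceil \frac{c(c-1)}{6}\right\rceil$$
general points in $\PP^c$. Their evidence was a computer verification by Migliore for $c\leq 9$.

We prove the conjecture, and we show that $N_c$ is the left end of a long interval of counterexamples. Throughout the paper we set
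$$n=c+1,\qquad \nu=\frac{3-\sqrt3}{6}=0.2113\ldots$$

\begin{Theorem}\label{Main}
Let $c\geq 5$ and let $I\subseteq R=\C[x_0,\dots,x_c]$ be the ideal of $N$ general points in $\PP^c$. Suppose that either\\
$($a$)$ $N=N_c$, or\\
$($b$)$ $N_c\leq N\leq \nu n^2-2n$.

Then $I/I^2$ and $R/I^2$ are Cohen-Macaulay, and $R/I$ is not Gorenstein.

On the other hand, $I/I^2$ is not Cohen-Macaulay if $3\leq N<N_c$, or if $c\geq 11$ and $N\geq \nu n^2+n/2$.
\end{Theorem}

Part (a) is the conjecture. It implies that $N_c$ is the exact minimum of the multiplicity of $R/I$, over all Cohen-Macaulay, generically complete intersection ideals of embedding codimension $c$ with Cohen-Macaulay conormal module (Corollary \ref{minimal}). Part (b) shows that the failure of the question is far from sporadic. Among the numbers $N\leq\binom{c+2}{2}$, the proportion for which $N$ general points give a counterexample tends to $(2-\sqrt3)/3$.

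Two things are not achieved here. For $c\geq 11$, the theorem leaves undecided an interval of values of $N$ of length at most $5n/2$. Moreover, our examples have height at least five, so they do not settle the original conjecture of Vasconcelos in height three.

The main point is to show that every quartic singular at the points is a sum of products of quadrics through them. We use the {\em m\'ethode d'Horace} of Hirschowitz \cite{Hi}, placing most of the points in a hyperplane. The naive induction fails, because each triple of the remaining points produces an obstruction. The new idea is to cancel these obstructions with quadratic relations among the quadrics of the hyperplane, and to carry a supply of such relations through the induction. For part (b) we also adapt the stationarity argument of \AA dlandsvik \cite{Ad}, Nenashev \cite{Ne}, and Taveira Blomenhofer and Casarotti \cite{BC}.

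The paper is organized as follows. Section 1 reduces the problem to a statement about quartics. Section 2 contains the inductive step. In Section 3 we run the induction for $N_c$ points, and in Section 4 for nearly $\nu n^2$ points. In Section 5 we complete the proof of Theorem \ref{Main} and discuss its sharpness.

\section{Preliminaries}

Let $V$ be a complex vector space of dimension $n=c+1$, and let $R$ be the ring of polynomial functions on $V$. We represent points of $\PP^c=\PP(V)$ by non-zero vectors. For spaces of forms $U$ and $U'$, we write $UU'$ for the span of their products.

For a finite set $X\subseteq \PP(V)$ with ideal $I_X$, we put $Q_X=[I_X]_2$. The symbolic square $I_X^{(2)}=\bigcap_{p\in X}I_p^2$ consists of the forms singular along $X$, and it is the saturation of $I_X^2$. Hence the following three conditions are equivalent: $I_X/I_X^2$ is Cohen-Macaulay; $R/I_X^2$ is Cohen-Macaulay; $I_X^2=I_X^{(2)}$. Each double point imposes at most $n$ conditions, so
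\begin{equation}\label{count}
\dim\,[I_X^{(2)}]_d\geq \binom{n+d-1}{d}-n\,|X|.
\end{equation}

The only substantial result we quote in proving Theorem \ref{Main} is the cubic case of the Alexander-Hirschowitz theorem.

\begin{Theorem}$($\cite{AH}; see also \cite[Theorem~1.1]{HM}$)$\label{AH}
If $c\geq5$ and $X$ is a set of $N$ general points in $\PP^c$, then
$\dim\,[I_X^{(2)}]_3=\max\{0,\binom{c+3}{3}-(c+1)N\}$.
\end{Theorem}

Since $\binom{c+3}{3}/(c+1)=1+c+c(c-1)/6$, this dimension vanishes exactly when $N\geq N_c$. In degree four, an elementary lemma is enough.

\begin{Lemma}\label{quartics}
Let $X$ be a set of $N\leq\binom n2+1$ general points.\\
$($a$)$ $X$ imposes independent conditions on quadrics, and $\dim\,[I_X^{(2)}]_4=\binom{n+3}{4}-nN$.\\
$($b$)$ If $Q_X^2=[I_X^{(2)}]_4$, then the same equality holds for any smaller number of general points.
\end{Lemma}

\demo
Fix $p\in X$ and put $Y=X\setminus\{p\}$. The space $[I_p^2]_2$ has dimension $\binom n2$, so the general set $Y$ imposes independent conditions on it. Therefore $Q_Y\to [R/I_p^2]_2$ is surjective. Choose $q\in Q_Y$ with $q(p)\neq0$. Then $qQ_Y$ is contained in $I_Y^{(2)}$ and maps onto the $n$-dimensional space $[R/I_p^2]_4$. As this holds for every $p$, we obtain (a). It also gives
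$[I_Y^{(2)}]_4=qQ_Y+[I_X^{(2)}]_4$, and (b) follows.
\QED

\begin{Proposition}\label{criterion}
Let $X$ be a finite set imposing independent conditions on quadrics, and write $I=I_X$ and $Q=Q_X$. If
$$[I^{(2)}]_3=0,\qquad I_3=R_1Q,\qquad [I^{(2)}]_4=Q^2,$$
then $I^2=I^{(2)}$.
\end{Proposition}

\demo
The two ideals agree in degrees at most $4$. Let $h$ be a linear form vanishing at no point of $X$, and denote images modulo $h$ by a bar. The Hilbert function of $R/I$ is constant from degree $2$ on, so $\overline R_3=\overline I_3=\overline R_1\overline Q$. For $d\geq5$ it follows that
$$\overline R_d=\overline Q\,\overline R_{d-2}=\overline Q\,\overline I_{d-2}.$$
Thus any $F\in[I^{(2)}]_d$ is congruent to some $hG$ modulo $I^2$. Since $h$ is regular on $R/I^{(2)}$, we have $G\in [I^{(2)}]_{d-1}$. Now use induction on $d$.
\QED

The equality $[I^{(2)}]_4=Q^2$ is the hard one. Here is the plan for proving it.
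\begin{enumerate}[I.]
\item Strengthen it by requiring that the quadratic relations among the elements of $Q$ separate a certain configuration of lines.
\item Show that the stronger statement passes from $\PP^{c-1}$ to $\PP^c$, with $k$ more points, provided that an interpolation problem for linear syzygies can be solved.
\item Solve that problem with an explicit set of points when $k$ is about $c/3$. This gives $N=N_c$.
\item Solve it by means of a group action when $k$ is about $2\nu c$. This gives the largest values of $N$.
\end{enumerate}

\section{Restriction to a hyperplane}

In this section we carry out Steps I and II. We begin with the two statements involved in the induction.

For a finite set $X\subseteq\PP(V)$, let
$$\Rel(X)=\ker\,(\Sym^2Q_X\longrightarrow R_4).$$
We use a dot for the product in $\Sym^2R_2$. For $\kappa=\sum q_i\cdot q_i'\in \Sym^2R_2$ and $u,v\in V$, set
$$\kappa(u,v)=\sum \big(q_i(u)q_i'(v)+q_i(v)q_i'(u)\big).$$
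This function of $(u,v)$ is identically zero only if $\kappa=0$.

In two variables $t_1,t_2$, the kernel of $\Sym^2R_2\to R_4$ is spanned by $t_1^2\cdot t_2^2-t_1t_2\cdot t_1t_2$. The value of this element at $(u,v)$ is $\det(u,v)^2$. Hence, for independent $u$ and $v$, the functional $\kappa\mapsto\kappa(u,v)$ on $\Rel(X)$ depends only on the span of $u$ and $v$, up to a non-zero scalar.

\begin{Definition}
We say that $\Sq(n,N,s)$ holds if $N\leq\binom n2+1$ and the following is true for a general set $X$ of $N$ points in $\PP^{n-1}$ and general vectors $w_1,\dots,w_s\in V$:\\
$($i$)$ $Q_X^2=[I_X^{(2)}]_4$;\\
$($ii$)$ the $\binom s3$ functionals
$\kappa\mapsto \kappa(w_\alpha-w_\beta,\,w_\alpha-w_\gamma)$, for $\alpha<\beta<\gamma\leq s$,
are linearly independent on $\Rel(X)$.
\end{Definition}

For the second statement, let $j,k\geq1$ and $0\leq s\leq j$. Let $H$ be a vector space with basis $e_1,\dots,e_j,f_1,\dots,f_{k-1}$ and dual basis $\ell_1,\dots,\ell_j,y_1,\dots,y_{k-1}$. Let $S$ be the ring of polynomial functions on $H$, and put
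$$L=\langle \ell_1,\dots,\ell_j\rangle,\qquad \Syz(L)=\ker\,(L\otimes S_2\longrightarrow S_3).$$
For $\sigma=\sum \ell_i\otimes q_i\in\Syz(L)$ and $u,v\in H$, write $\sigma(u;v)=\sum\ell_i(u)q_i(v)$.

If $L$ does not vanish at the point $p$, then $L_p=\{\ell\in L\mid \ell(p)=0\}$ has dimension $j-1$. It contains the {\em value} $\sigma(p):=\sum q_i(p)\ell_i$ of $\sigma$ at $p$.

For $\alpha<\beta<\gamma\leq s$, define $\tau_{\alpha\beta\gamma}(\sigma)=\sigma(u;v)$, where
\begin{equation}\label{uv}
u=\frac{e_\alpha-e_\beta}{\alpha-\beta},\qquad v=(\beta-\gamma)e_\alpha+(\gamma-\alpha)e_\beta+(\alpha-\beta)e_\gamma.
\end{equation}

\begin{Definition}
We say that $\Lin(j,k,N,s)$ holds if, for a general set $Y$ of $N$ points in $\PP(H)$, the map
\begin{equation}\label{ev}
\Syz(L)\longrightarrow \bigoplus_{p\in Y}L_p\ \oplus\ \C^{\binom s3},\qquad
\sigma\longmapsto \big((\sigma(p))_{p},\,(\tau_{\alpha\beta\gamma}(\sigma))_{\alpha<\beta<\gamma}\big)
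\end{equation}
is surjective.
\end{Definition}

Surjectivity is an open condition on $N$-tuples of points at which $L$ does not vanish, and it is preserved when points are removed.

\begin{Lemma}\label{cubics}
If $(\ref{ev})$ is surjective, then $LS_2\cap I_Y=LQ_Y$.
\end{Lemma}

\demo
Suppose that $\sum \ell_iq_i$ vanishes on $Y$. Then $\sum q_i(p)\ell_i\in L_p$ for each $p\in Y$. Subtracting from $\sum\ell_i\otimes q_i$ a syzygy with these values, we may assume that every $q_i$ vanishes on $Y$. The other inclusion is clear.
\QED

We can now prove the inductive step.

\begin{Theorem}\label{step}
Let $n=j+k$. If $\Sq(n-1,N,k)$ and $\Lin(j,k,N,s)$ hold, then so does $\Sq(n,N+k,s)$.
\end{Theorem}

\demo
The required bound holds, since $N+k\leq\binom{n-1}{2}+1+(n-1)=\binom n2+1$.

Let $H\subseteq V$ be the kernel of a non-zero linear form $x$, so that $S=R/(x)$. Choose general vectors $z_1,\dots,z_k$ with $x(z_i)=1$. They are linearly independent. Let $Z$ be the corresponding set of points, let $\Lambda$ be their span, and let $L\subseteq R_1$ be the space of linear forms vanishing on $\Lambda$.

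Restriction to $H$ identifies $L$ with a $j$-dimensional subspace of $S_1$. Fix bases of $H$ and $S_1$ adapted to it, as above. Let $Y$ be a general set of $N$ points in $\PP(H)$. The spaces $Q_Y$ and $\Rel(Y)$ are always formed in $S$. By hypothesis:
\begin{itemize}
\item $Q_Y^2$ contains every quartic of $S$ that is singular along $Y$;
\item the functionals $\kappa\mapsto\kappa(z_\alpha-z_\beta,z_\alpha-z_\gamma)$, for $\alpha<\beta<\gamma\leq k$, are independent on $\Rel(Y)$;
\item the map (\ref{ev}) is surjective.
\end{itemize}

Put $X=Y\cup Z$. Any lift to $R$ of an element of $Q_Y$ can be corrected by a multiple of $x$ so as to vanish on $Z$. This gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow xL\longrightarrow Q_X\longrightarrow Q_Y\longrightarrow0.
\end{equation}
In particular $\dim Q_X=\binom{n+1}{2}-(N+k)$, so $X$ imposes independent conditions on quadrics. We will use twice the following fact:
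\begin{equation}\label{cone}
\text{if a cubic $xG'$ is singular along $Z$, then $G'\in L^2$.}
\end{equation}
Indeed, the quadric $G'$ is singular along $Z$, hence along $\Lambda$.
\medskip

{\em Claim 1: $Q_X^2=[I_X^{(2)}]_4$.}

Let $F\in[I_X^{(2)}]_4$. Its restriction to $H$ lies in $Q_Y^2$. By (\ref{seq}), after subtracting an element of $Q_X^2$ we may assume that $F=xG$. The cubic $G$ vanishes on $Y$ and is singular along $Z$. Let $t_1,\dots,t_k$ be the coordinates on $\Lambda$ dual to $z_1,\dots,z_k$. Then $x|_\Lambda=\sum t_\alpha$, and
$$G|_\Lambda=\sum_{\alpha<\beta<\gamma}g_{\alpha\beta\gamma}\,t_\alpha t_\beta t_\gamma.$$

We first remove these coefficients. Lift $\kappa\in\Rel(Y)$ to $\tilde\kappa\in\Sym^2Q_X$. The image of $\tilde\kappa$ in $R_4$ is an element of $Q_X^2$ of the form $xG_\kappa$. We assert that the coefficient of $t_\alpha t_\beta t_\gamma$ in $G_\kappa|_\Lambda$ is $\kappa(z_\alpha-z_\beta,z_\alpha-z_\gamma)$.

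To see this, say $(\alpha,\beta,\gamma)=(1,2,3)$, call the coefficient $g$, and restrict to $\langle z_1,z_2,z_3\rangle$. There $\tilde\kappa$ belongs to $\Sym^2\langle t_1t_2,t_1t_3,t_2t_3\rangle$. Multiplication is injective on this space, and it sends $\tilde\kappa$ to $g(t_1+t_2+t_3)t_1t_2t_3$. So the restriction of $\tilde\kappa$ equals
$$g\,(t_1t_2\cdot t_1t_3+t_1t_2\cdot t_2t_3+t_1t_3\cdot t_2t_3).$$
Its value at $(z_1-z_2,z_1-z_3)$ is $g$. Both vectors lie in $H$, where $\tilde\kappa$ restricts to $\kappa$, and the assertion follows.

As these functionals are independent, some $\kappa$ satisfies $G_\kappa|_\Lambda=G|_\Lambda$. Subtracting $xG_\kappa$ from $F$, we may assume that $G\in LR_2$.

By Lemma \ref{cubics}, we now have $G|_H=\sum\ell_iq_i$ with $q_i\in Q_Y$. Lift each $q_i$ to $\tilde q_i\in Q_X$. The cubic $G-\sum\ell_i\tilde q_i$ is divisible by $x$ and singular along $Z$. By (\ref{cone}) it equals $xG'$ with $G'\in L^2$. Therefore
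$$F=\sum (x\ell_i)\,\tilde q_i+x^2G'\in Q_X^2.$$

{\em Claim 2: condition {\rm (ii)} holds for $X$ and the vectors $w_\alpha=e_\alpha+\alpha z_1$, $1\leq\alpha\leq s$.}

Prescribe any element of $\C^{\binom s3}$. By the surjectivity of (\ref{ev}), it is the list of values $\tau_{\alpha\beta\gamma}(\sigma)$ of a syzygy $\sigma=\sum\ell_i\otimes q_i$ with all $q_i\in Q_Y$. Lift the $q_i$ to $\tilde q_i\in Q_X$. By (\ref{cone}), we have $\sum\ell_i\tilde q_i=x\sum\ell_i\ell_i'$ with $\ell_i'\in L$. After replacing $\tilde q_i$ by $\tilde q_i-x\ell_i'$, this sum is zero. Hence
$$\kappa=\sum (x\ell_i)\cdot\tilde q_i\in\Rel(X).$$

With $u$ and $v$ as in (\ref{uv}), we have
$$u+z_1=\frac{w_\alpha-w_\beta}{\alpha-\beta},\qquad v=(\beta-\gamma)w_\alpha+(\gamma-\alpha)w_\beta+(\alpha-\beta)w_\gamma.$$
These two vectors form a basis of $\langle w_\alpha-w_\beta,w_\alpha-w_\gamma\rangle$. Since $x(u+z_1)=1$, $x(v)=0$ and $\ell_i(z_1)=0$, we get
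$$\kappa(u+z_1,v)=\sum\ell_i(u)q_i(v)=\tau_{\alpha\beta\gamma}(\sigma).$$
This proves Claim 2.
\medskip

It remains to move $X$ into general position. Over the open set of $(N+k)$-tuples imposing independent conditions on quadrics, the spaces $Q_X$ form a vector bundle. By Lemma \ref{quartics}(a), the generic rank of $\Sym^2Q_X\to R_4$ is at most $\binom{n+3}{4}-n(N+k)$. By Claim 1 and (\ref{count}), the rank at our special set is at least this number.

Thus the rank is constant near the special set and equals this number. This gives (i) for general sets. It also shows that the kernels $\Rel(X)$ form a vector bundle near the special set, so (ii) follows from Claim 2 by openness.
\QED

\section{The conjectured number of points}

We now solve the interpolation problem $\Lin$ by an explicit construction, and we use it to treat $N_c$ points. For $\alpha\neq\gamma$ and $h\in S_1$, consider the syzygy
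$$\sigma_{\alpha\gamma}(h)=\ell_\gamma\otimes \ell_\alpha h-\ell_\alpha\otimes\ell_\gamma h.$$
Its value at a point $p$ is
\begin{equation}\label{value}
h(p)\,\big(\ell_\alpha(p)\ell_\gamma-\ell_\gamma(p)\ell_\alpha\big).
\end{equation}

\begin{Lemma}\label{dual}
For $\alpha<\beta<\gamma\leq s$, the functional $\tau_{\alpha\beta\gamma}$ is non-zero on $\sigma_{\alpha\beta}(\ell_\gamma)$, and all the other functionals $\tau$ vanish on this syzygy. In particular, the functionals $\tau$ are linearly independent.
\end{Lemma}

\demo
Each term of the syzygy involves all three forms $\ell_\alpha,\ell_\beta,\ell_\gamma$. For any other triple of indices, one of these forms vanishes on both vectors in (\ref{uv}). For the triple itself, the value is
$\ell_\gamma(v)\big(\ell_\beta(u)\ell_\alpha(v)-\ell_\alpha(u)\ell_\beta(v)\big)=\alpha-\beta\neq0$.
\QED

\begin{Proposition}\label{bipartite}
Let $j=a+b$ with $a\geq\max\{1,s\}$ and $b\geq0$. Then $\Lin(j,k,N,s)$ holds whenever
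$$N\leq ab+a\lceil k/2\rceil+b\lfloor k/2\rfloor.$$
\end{Proposition}

\demo
Let $A=\{1,\dots,a\}$ and $B=\{a+1,\dots,j\}$. Let $Y$ consist of
\begin{itemize}
\item $\lceil k/2\rceil$ {\em vertex points} $e_\alpha+f$ for each $\alpha\in A$;
\item $\lfloor k/2\rfloor$ {\em vertex points} $e_\beta+f$ for each $\beta\in B$;
\item one {\em edge point} $e_\alpha+e_\beta+f$ for each $(\alpha,\beta)\in A\times B$.
\end{itemize}
Here $f$ is a general vector of $F=\langle f_1,\dots,f_{k-1}\rangle$, chosen separately for each point. We show that the image $W$ of (\ref{ev}) is the whole target.

First, every point of $Y$ has at most one non-zero coordinate $\ell_\alpha$ with $\alpha\in A$. Since $s\leq a$, the syzygies of Lemma \ref{dual} have value zero at all points of $Y$. So $W$ contains $\C^{\binom s3}$, and we may ignore this summand.

Next, let $p=e_\alpha+e_\beta+f$ be an edge point and let $\gamma\notin\{\alpha,\beta\}$. Interchanging the names of $\alpha$ and $\beta$ if necessary, assume that $\beta$ and $\gamma$ lie in the same part of $A\cup B$. By (\ref{value}), the syzygy $\sigma_{\alpha\gamma}(\ell_\beta)$ has value $\ell_\gamma$ at $p$ and value zero at the other points of $Y$. Hence $W$ contains the element $\ell_\gamma$ of the summand $L_p$.

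Finally, fix $\alpha\neq\gamma$, and let $Y_{\alpha\gamma}$ be the set of points of $Y$ lying in $\langle e_\alpha,e_\gamma\rangle\oplus F$. It has at most $k+1$ elements. Unless it is empty, its projection spans $\langle e_\alpha,e_\gamma\rangle$. As the components in the $(k-1)$-dimensional space $F$ are general, the vectors of $Y_{\alpha\gamma}$ are linearly independent.

Given $p\in Y_{\alpha\gamma}$, we can therefore choose $h\in S_1$ with $h(p)=1$ that vanishes on the rest of $Y_{\alpha\gamma}$. The syzygy $\sigma_{\alpha\gamma}(h)$ can have a non-zero value outside $Y_{\alpha\gamma}$ only at an edge point involving exactly one of $\alpha$ and $\gamma$. Such values lie in $W$ by the previous paragraph. So $W$ contains the element $\ell_\alpha(p)\ell_\gamma-\ell_\gamma(p)\ell_\alpha$ of the summand $L_p$.

For a vertex point $p$, these last elements span $L_p$. For an edge point, they span $L_p$ together with the elements found earlier.
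\QED

The case $k=1$ gives the second hypothesis of Proposition \ref{criterion}. This consequence is known: Conca, Trung and Valla \cite{CTV} proved that generic points in this range even have a Koszul coordinate ring.

\begin{Corollary}\label{generation}
If $X$ is a set of $N\leq (n+1)^2/4$ general points in $\PP^{n-1}$, then $[I_X]_3=R_1Q_X$.
\end{Corollary}

\demo
Apply Proposition \ref{bipartite} with $j=n$, $k=1$, $s=0$ and $a=\lceil n/2\rceil$. The bound is $a(b+1)=\lfloor (n+1)^2/4\rfloor$. Now use Lemma \ref{cubics}.
\QED

\begin{Theorem}\label{low}
Put $k_c=N_c-N_{c-1}$. Then $\Sq(c+1,N_c,k_{c+1})$ holds for every $c\geq2$.
\end{Theorem}

\demo
For $c=2$ we have $N_2=4$ and $k_3=1$, so condition (ii) is empty. Four general points in the plane are a complete intersection of two conics. Hence $\dim Q_X^2=3=15-12$, and (i) follows from Lemma \ref{quartics}(a).

Let $c\geq3$, and put $m=\lfloor c/3\rfloor$ and $k=k_c$. The numerical data are in the table below. In all three cases $j=c+1-k$ equals $2m+1$, and we choose $(a,b)$ as shown, so that $a=k_{c+1}$.
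$$
\begin{array}{c|c|c|c|c|c}
c & k & k_{c+1} & 2N_{c-1} & (a,b) & D\\ \hline
3m & m & m+1 & 3m^2+3m+2 & (m+1,\,m) & m^2-2+\epsilon\\
3m+1 & m+1 & m+2 & 3m^2+5m+2 & (m+2,\,m-1) & m^2-5+3\epsilon\\
3m+2 & m+2 & m+1 & 3m^2+7m+4 & (m+1,\,m) & m^2-2+\epsilon
\end{array}
$$
Here $\epsilon\in\{0,1\}$ is the remainder of $k$ modulo $2$, and
$$D=2\big(ab+a\lceil k/2\rceil+b\lfloor k/2\rfloor-N_{c-1}\big)=2ab+jk+\epsilon(a-b)-2N_{c-1}.$$
The last column is non-negative for all $m\geq1$, except when $c=4$. So, for $c\neq4$, Proposition \ref{bipartite} gives $\Lin(j,k,N_{c-1},k_{c+1})$, and Theorem \ref{step} completes the inductive step.

For $c=4$ we have $k=2$, $j=3$ and $N_3=5$. Taking $(a,b)=(2,1)$ gives $\Lin(3,2,5,0)$, and hence $\Sq(5,7,0)$. Seven general points in $\PP^4$ have $\dim Q_X=8$ and $\dim Q_X^2=70-35=35$. Since $\dim\Sym^2Q_X=36$, there is a non-zero $\kappa\in\Rel(X)$, and it does not vanish at a general pair of vectors. As $k_5=3$, condition (ii) involves only one functional, so $\Sq(5,7,3)$ holds.
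\QED

\section{Larger numbers of points}

To reach the upper end of the range we need an almost optimal solution of the problem $\Lin$. We obtain it from the following form of the stationarity lemma. The argument is that of \cite{Ne} and \cite[Section~3]{BC}, adapted to a representation that need not be irreducible.

\begin{Lemma}\label{stationary}
Let $E$ be a finite dimensional representation of a connected linear algebraic group $G$. Let $E_0\subseteq E$ be a $G$-stable subspace, let $T\subseteq E$ be a subspace of dimension $d\geq1$, and let $N\geq1$. Assume that every non-zero subspace $U\subseteq T$ preserved by the stabilizer of $T$ satisfies
$$\dim\,(E_0+\langle GU\rangle)/E_0>(N+d-2)\dim U.$$
Then the sum $E_0+g_1T+\dots+g_NT$ is direct for general $g_1,\dots,g_N\in G$.
\end{Lemma}

\demo
For ${\bf g}=(g_1,\dots,g_i)$, put $E({\bf g})=E_0+g_1T+\dots+g_iT$. Let $a_i$ be the dimension of $T\cap E({\bf g})$ for general ${\bf g}\in G^i$. Translating by $g^{-1}$ shows that $a_i$ is also the dimension of $gT\cap E({\bf g})$ for general $(g,{\bf g})$. The sequence $a_i$ is non-decreasing and bounded by $d$, and we must show that $a_{N-1}=0$.

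Suppose not. Then $a_i=a_{i+1}>0$ for some $i\leq N+d-2$. For general $g_1,\dots,g_{i+1}$, the space $T\cap E(g_1,\dots,g_{i+1})$ is unchanged when any one argument is omitted. Replacing the arguments one at a time, we see that $U=T\cap E({\bf g})$ is the same for all general ${\bf g}\in G^i$. In particular, $U$ is preserved by the stabilizer of $T$.

For general $(g,{\bf g})$ we have $U\subseteq E(g^{-1}{\bf g})$, that is, $gU\subseteq E({\bf g})$. For fixed ${\bf g}$ this is a closed condition on $g$. Hence the $G$-stable space $E_1=E_0+\langle GU\rangle$ is contained in $E({\bf g})$.

It follows that $T\cap(E_1+g_1T+\dots+g_rT)=U$ for all $r\leq i$. So, starting from $E_1$, each of the $i$ general translates of $T$ raises the dimension by exactly $d-\dim U$. Therefore
$$\dim E_1+i(d-\dim U)=\dim E({\bf g})\leq\dim E_0+id.$$
This gives $\dim E_1/E_0\leq(N+d-2)\dim U$, a contradiction.
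\QED

Set $\theta=2\nu=1-1/\sqrt3$.

\begin{Proposition}\label{optimal}
Let $n=j+k$ with $k\geq1$. If
$$s\leq k+1\leq\theta n\qquad\text{and}\qquad N+j-3<\theta\binom n2,$$
then $\Lin(j,k,N,s)$ holds.
\end{Proposition}

\demo
Note that $j-1\geq n/\sqrt3>\theta n\geq s$. The case $N=0$ is Lemma \ref{dual}, so assume $N\geq1$.

Put $W=\langle e_1,\dots,e_s\rangle$ and $F=\langle f_1,\dots,f_{k-1}\rangle$. Let $G$ be the connected group of automorphisms of $H$ that fix $W$ pointwise and preserve $F$. It preserves $L$, so it acts on $E=\Syz(L)^*$. The span $E_0$ of the functionals $\tau$ is fixed pointwise, and it has dimension $\binom s3$ by Lemma \ref{dual}.

For $p\notin F$, let $T_p\subseteq E$ be the space of functionals $\sigma\mapsto\sigma(u;p)$, with $u\in H$. By (\ref{value}), the values of the syzygies at $p$ fill $L_p$, so $T_p\simeq H/(F+\C p)$. The map (\ref{ev}) is surjective exactly when the sum $E_0+\sum_{p\in Y}T_p$ is direct. Also, $gT_p=T_{gp}$, and the orbit of $e_j$ is dense in $H$. We may therefore apply Lemma \ref{stationary} to $T=T_{e_j}$, with $d=j-1$. It suffices to prove
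\begin{equation}\label{hall}
\dim\,(E_0+\langle GU\rangle)/E_0\geq\theta\binom n2\dim U
\end{equation}
for every non-zero $U\subseteq T$ preserved by the stabilizer of $e_j$.

Identify $T$ with $\langle e_1,\dots,e_{j-1}\rangle$. The stabilizer of $e_j$ acts transitively on the vectors of this space outside $W$. So either $U=T$ or $U\subseteq W$.

Suppose that $U=T$. Then $\langle GU\rangle=E$, because a syzygy with value zero at a general point is zero. Since $\dim H=n-1$, we have $\dim S_2=\binom n2$ and $\dim LS_2=\binom{n+1}{3}-\binom{k+1}{3}$. Using $s\leq k+1$ and $n\leq\sqrt3\,(j-1)$, we obtain
\begin{align*}
\dim E/E_0&=j\binom n2-\binom{n+1}{3}+\binom{k+1}{3}-\binom s3\\
&\geq\binom n2\Big(j-1-\frac{n-2}{3}\Big)\geq\theta\binom n2(j-1).
\end{align*}

Now suppose that $U\subseteq W$, and let $i=\dim U$. Every syzygy whose restriction to $W$ is zero is killed by $E_0$. This is the only property of $E_0$ that we need, so we may change the basis of $W$ and assume that $U=\langle e_1,\dots,e_i\rangle$. A syzygy $\sum\ell_\alpha\otimes q_\alpha$ is then killed by $\langle GU\rangle$ if and only if $q_1=\dots=q_i=0$.

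For $\alpha\leq i$, let $\mathcal M_\alpha$ be the set of quadratic monomials in the $\ell$'s and $y$'s that are divisible by some $\ell_\gamma$ with $\gamma>\alpha$ and are not monomials in $\ell_1,\dots,\ell_s$ alone. Its cardinality is
$$\binom n2-\binom{k+\alpha}{2}-\binom{s+1}{2}+\binom{\alpha+1}{2}=\binom n2-\binom k2-\binom{s+1}{2}-(k-1)\alpha.$$
For each monomial in $\mathcal M_\alpha$, choose a factorization $\ell_\gamma h$ with $\gamma>\alpha$, and take the syzygy $\sigma_{\gamma\alpha}(h)$. It restricts to zero on $W$, and it has $q_\alpha=\ell_\gamma h$ and $q_1=\dots=q_{\alpha-1}=0$.

By triangularity, no non-trivial combination of these syzygies is killed by $\langle GU\rangle$. So the left side of (\ref{hall}) is at least $\sum_{\alpha\leq i}|\mathcal M_\alpha|$. As $i\leq s\leq k+1$, this sum is at least $i$ times
$$\binom n2-\binom k2-\binom{k+2}{2}-\frac{(k-1)(k+2)}{2}=\binom n2-\frac32k(k+1).$$
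Finally, $k(k+1)\leq(\theta n-1)\theta n\leq\theta^2n(n-1)$ and $1-3\theta^2=2\sqrt3-3>\theta$. This proves (\ref{hall}).
\QED

\begin{Theorem}\label{high}
Let $n\geq4$, and let $X$ be a set of $N\leq\nu n^2-2n$ general points in $\PP^{n-1}$. Then $Q_X^2=[I_X^{(2)}]_4$.
\end{Theorem}

\demo
For $i\geq3$, put $r_i=\lfloor\theta i\rfloor-1$, and let $M_n=r_3+\dots+r_n$. We have $r_3=r_4=0$, and $r_i\geq1$ for $i\geq5$. We prove $\Sq(n,M_n,r_{n+1})$ by induction on $n$. For $n=4$ the set of points is empty and $r_5=1$, so the statement is clear.

Let $n\geq5$, and put $k=r_n$, $j=n-k$ and $s=r_{n+1}$. Then $s\leq k+1\leq\theta n$. Moreover,
$$M_{n-1}+j-3\leq\sum_{i=3}^{n-1}(\theta i-1)+n-k-3=\theta\binom n2-3\theta-k<\theta\binom n2.$$
Proposition \ref{optimal} gives $\Lin(j,k,M_{n-1},s)$, and Theorem \ref{step} completes the induction.

Since
$$M_n>\sum_{i=3}^n(\theta i-2)=\theta\binom{n+1}{2}-3\theta-2(n-2)>\nu n^2-2n,$$
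the theorem follows from Lemma \ref{quartics}(b).
\QED

\section{Proof and sharpness of the main result}

We first show that the range in Theorem \ref{Main} cannot be enlarged by much. The argument is a dimension count, in the spirit of \cite[Section~4]{MX}.

\begin{Proposition}\label{negative}
Let $I$ be the ideal of $N$ general points in $\PP^c$. Then $I^2\neq I^{(2)}$ in each of the following cases:\\
$($a$)$ $3\leq N<N_c$;\\
$($b$)$ $c\geq11$ and $N\geq\nu n^2+n/2$.
\end{Proposition}

\demo
(a) If $N\geq n$, then $I$ contains no linear form, so $I^2$ contains no cubic. On the other hand, $[I^{(2)}]_3\neq0$ by (\ref{count}). If $N<n$, we may take the first $N$ coordinate points. Then $x_0x_1x_2\in I^{(2)}$. Restricting to the span of the points shows that this cubic is not in $I^2$.

(b) Suppose first that $N\leq\binom{n+1}{2}$, and put $q=\binom{n+1}{2}-N$. The ideal $I$ contains no linear form, so $\dim[I^2]_4\leq\binom{q+1}{2}$. By (\ref{count}), it is enough to show that
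$$\rho(N):=\binom{q+1}{2}-\binom{n+3}{4}+nN=\frac{n^2(n^2-1)}{12}-N\binom n2+\binom N2$$
is negative. The smaller root of this quadratic polynomial in $N$ is
\begin{equation}\label{root}
N^*=\frac{n^2-n+1}{2}-\frac12\sqrt{\frac{(n^2-3n+1)^2+2}{3}}.
\end{equation}
It satisfies
$$N^*<\nu n^2+\frac{\sqrt3-1}{2}\,n+\nu<\nu n^2+\frac n2.$$
At $N=\binom{n+1}{2}$ the value of $\rho$ is $n\binom{n+1}{2}-\binom{n+3}{4}$, which is negative for $n\geq7$. By convexity, $\rho$ is negative on the whole interval in question.

If $N>\binom{n+1}{2}$, choose $d\geq2$ with $\binom{c+d}{c}\leq N<\binom{c+d+1}{c}$. Then $I_d=0$, so $[I^2]_{2d+1}=0$. For $c\geq 11$ we have
$$\binom{c+2d+1}{c}\Big/\binom{c+d+1}{c}=\prod_{i=1}^c\frac{2d+1+i}{d+1+i}\geq\prod_{i=1}^c\frac{5+i}{3+i}=\frac{(c+4)(c+5)}{20}\geq n.$$
Thus $\dim R_{2d+1}>nN$, and $[I^{(2)}]_{2d+1}\neq0$ by (\ref{count}).
\QED

\noindent{\bf Proof of Theorem \ref{Main}. }
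The negative statements are Proposition \ref{negative}. Assume (a) or (b), and let $X$ be the set of points. We check the hypotheses of Proposition \ref{criterion}.

In both cases $N\leq(n+1)^2/4\leq\binom n2+1$. For (a), this follows from $\lceil c(c-1)/6\rceil\leq c^2/4$, and for (b) from $\nu<1/4$. So $X$ imposes independent conditions on quadrics, and $I_3=R_1Q_X$ by Corollary \ref{generation}. Since $c\geq5$ and $N\geq N_c$, Theorem \ref{AH} gives $[I^{(2)}]_3=0$. The equality $[I^{(2)}]_4=Q_X^2$ follows from Theorem \ref{low} in case (a), and from Theorem \ref{high} in case (b).

Hence $I^2=I^{(2)}$, so $R/I^2$ and $I/I^2$ are Cohen-Macaulay. An Artinian reduction of $R/I$ has Hilbert function
$$1\qquad c\qquad N-c-1\qquad 0.$$
Its socle has dimension at least $N-c-1\geq\lceil c(c-1)/6\rceil\geq4$, so $R/I$ is not Gorenstein.
\QED

Theorem \ref{Main} also answers an extremal question about arbitrary ideals.

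\begin{Corollary}\label{minimal}
Fix $c\geq5$. Consider the pairs $(R,I)$ in which $R$ is a regular local ring containing a field, $I$ is generically a complete intersection, $R/I$ has embedding codimension $c$, and both $R/I$ and $I/I^2$ are Cohen-Macaulay. The least multiplicity $e(R/I)$ among these pairs is $N_c$. It is attained by a reduced ring that is not Gorenstein.
\end{Corollary}

\demo
Write $e(R/I)=c+t$. By \cite[Proposition~5.1]{MX}, the module $I/I^2$ is not Cohen-Macaulay when $c(c-1)>6(t-1)$. Hence $e(R/I)\geq N_c$. For equality, localize the ideal of Theorem \ref{Main}(a) at the homogeneous maximal ideal.
\QED

For $c=5$ the root (\ref{root}) is $N^*=10=N_5$. In general, $N^*$ differs by $O(c)$ from the bound of Theorem \ref{Main}(b). This suggests that the dimension count in degree four is the only obstruction at the upper end of the range.

\begin{Question}
Let $c\geq5$ and $N\geq3$. Is the conormal module of $N$ general points in $\PP^c$ Cohen-Macaulay if and only if $N_c\leq N\leq N^*$?
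\end{Question}

\end{document}
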